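\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}\def\Q{\mathbb Q}
\def\D{\mathbb D}\def\P{\mathbb P}\def\E{\mathbb E}
\def\cM{\mathcal M}\def\sP{\mathsf P}\def\one{\mathbf 1}\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ {\bf #1.}}

\begin{document}

\title{The parabolic Anderson model in a dynamic random environment:\\
how much mixing does the quenched Lyapunov exponent need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial u/\partial t=\kappa\Delta u+\xi u$ on $\Z^d$, with $\xi$ an integrable random field that is stationary and ergodic in space-time, and its \emph{quenched Lyapunov exponent} $\lambda_0(\kappa)=\lim_{t\to\infty}t^{-1}\log u(0,t)$. Erhard, den Hollander and Maillard proved, under multiscale mixing conditions and exponential moments, that $\lambda_0$ is independent of the initial condition, finite, and continuous but not Lipschitz at $\kappa=0$.

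We show the following. (1) For reversible or symmetric $\xi$, independence of the initial condition needs \emph{no mixing and no further moment}. It holds for all $\kappa>0$ but at most one, the value at which $\lambda_0$ becomes infinite, and this exception is real. (2) If distant space-time blocks of size $n$ decouple at rate $n^{-a}$ and $\xi$ has $q$ moments, then finiteness is guaranteed \emph{if and only if} $q>(d+1)(1+d/a)$. In this range time ergodicity gives continuity at $0$. (3) The slope at $0$ is infinite unless the spatial gradient of $\xi$ is the time derivative of a stationary process with an exponential moment, and this criterion is optimal. For independent random walks and symmetric exclusion in $d\geq1$, and the voter model in $d\geq3$, we obtain all these properties, as well as $\lim_{\kappa\to\infty}\lambda_0(\kappa)=\E(\xi(0,0))$.
\end{abstract}

\section{Introduction and main results}

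The model is recalled in Section~\ref{S1.1} and earlier work is reviewed in Section~\ref{S1.2}. Our theorems are stated in Section~\ref{S1.3}. Their scope and the origin of the methods are discussed in Section~\ref{S1.4}.

\subsection{The parabolic Anderson model (PAM)}\label{S1.1}

For $\kappa\geq0$ we consider
\begin{equation}\label{pam}
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\xi(x,t)u(x,t),\qquad u(x,0)=u_0(x),\qquad x\in\Z^d,\ t\geq0,
\end{equation}
where $\Delta f(x)=\sum_{\|y-x\|=1}[f(y)-f(x)]$ and $\|\cdot\|$ is the $l_1$-norm. One may think of $u$ as the mean density of diffusing particles whose net branching rate is $\xi$. Our standing assumptions are
\begin{equation}\label{standing}
\begin{aligned}
&\blacktriangleright\ u_0\text{ is non-negative, bounded and not identically zero;}\\
&\blacktriangleright\ \xi\text{ is a jointly measurable field on }\Z^d\times\R\text{ with }\E|\xi(0,0)|<\infty;\\
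&\blacktriangleright\ \text{its law }\P\text{ is invariant and ergodic for the group of shifts }(\theta_z)_{z\in\Z^d\times\R}.
\end{aligned}
\end{equation}
Put $\rho=\E(\xi(0,0))$. Let $X^\kappa$ be the random walk with generator $\kappa\Delta$, and let $E_x$ be its expectation when it starts at $x$. By $u$ we always mean
\begin{equation}\label{FK}
u(x,t)=E_x\Big(\exp\Big\{\int_0^t\xi(X^\kappa(s),t-s)\,ds\Big\}u_0(X^\kappa(t))\Big),
\end{equation}
which, when finite, is the minimal non-negative solution of \eqref{pam} (Carmona and Molchanov~\cite{CM}). We write $\lambda_0^{u_0}(\kappa)=\lim_{t\to\infty}t^{-1}\log u(0,t)$ when this limit exists a.s.\ in $(-\infty,\infty]$.

\subsection{Main targets and related literature}\label{S1.2}

\topic{Initial condition}
For $u_0=\delta_0$ the exponent exists by superadditivity. G\"artner, den Hollander and Maillard~\cite{GHM} asked whether $u_0\equiv1$ gives the same limit. Drewitz, G\"artner, Ram\'irez and Sun~\cite{DGRS} treated the time-reversed problem for bounded $\xi$. Erhard, den Hollander and Maillard~\cite{EHM1} answered the question for $\xi$ reversible in time or symmetric in space, under three mixing hypotheses: G\"artner-positive-hyper-mixing, G\"artner-negative-hyper-mixing and type-II G\"artner-mixing. These include exponential moments of all orders. The general shape theorem in discrete time, due to Janjigian, Nurbavliyev and Rassoul-Agha~\cite{JNR}, also asks for a balance between moments and mixing. We remove all such hypotheses (Theorem~\ref{T:init}).

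\topic{Finiteness and continuity}
Finiteness was proved by Kesten and Sidoravicius~\cite{KS} for independent random walks, and in \cite{EHM1} for G\"artner-positive-hyper-mixing fields. That condition bounds the joint probability of arbitrarily many blocks. For continuity at $0$, \cite{EHM1} also assumes exponential large deviation bounds for occupation times, which fail for exclusion and for independent walks in $d=1,2$. For i.i.d.\ weights, the related problem of linear growth of greedy lattice animals was recently settled by Baslingker, Spivak and Vir\'ag~\cite{BSV}. We use an inequality for two blocks only, and find the exact trade-off between its polynomial rate and the moments of $\xi$ (Theorems~\ref{T:fin} and \ref{T:sharp}).

\topic{Dependence on $\kappa$}
For $\|e\|=1$ let
\[
W_e(T)=\int_0^T[\xi(e,s)-\xi(0,s)]\,ds.
\]
The Lipschitz property at $0$ is known to fail when $\E|W_e(T)|/\log T\to\infty$ and $\xi$ is bounded from below \cite{GHM} or G\"artner-negative-hyper-mixing \cite{EHM1}. We give the optimal condition on $W_e$, with no side hypothesis (Theorem~\ref{T:lip}). The limit $\lambda_0^{\delta_0}(\kappa)\to\rho$ as $\kappa\to\infty$ was proved in \cite{EHM2} under a stronger form of hyper-mixing, whose validity for exclusion and for the voter model was left open. We obtain the limit for both (Corollary~\ref{C:ex}).

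\subsection{Main results}\label{S1.3}

\subsubsection{Definitions: Shape function and decoupling}

For $\kappa>0$ and $s<t$ let
\[
F((x,s),(y,t))=\log E_x\Big(\exp\Big\{\int_0^{t-s}\xi(X^\kappa(v),s+v)\,dv\Big\}\one\{X^\kappa(t-s)=y\}\Big)\in(-\infty,\infty].
\]
For $v\in\Q^d$ let $\Lambda_\kappa(v)$ be the supremum of $t^{-1}\E F((0,0),(tv,t))$ over $t\in\N$ with $tv\in\Z^d$. Put
\[
\lambda^*(\kappa)=\sup_{v\in\Q^d}\Lambda_\kappa(v),\qquad
\kappa_*=\sup\{\kappa>0\colon\lambda^*(\kappa)<\infty\}\in[0,\infty]\quad(\sup\emptyset=0).
\]
We call $\xi$ \emph{reversible} if $\xi(x,-t)$ has the law of $\xi$, and \emph{symmetric} if $\xi(-x,t)$ does.

Let $\D=\{1,2,4,\dots\}$. An \emph{$n$-block} is a translate of $([0,n)^d\cap\Z^d)\times[0,n)$ by a vector of $\Z^{d+1}$. It is a \emph{grid} block if the vector lies in $n\Z^{d+1}$. Distances between blocks are in the supremum norm. The word \emph{increasing} refers to the pointwise order of fields.

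\begin{definition}{\rm\bf[Decoupling]}\label{D:dec}
Let $\alpha\colon\D\to(0,\infty)$ and $q\in[1,\infty]$. The field $\xi$ is $(\alpha,q)$-decoupling if there are $K\in\N$ and sets of laws $\cM_1\supseteq\cM_2\supseteq\cM_4\supseteq\cdots$, each containing $\P$ and closed under shifts, such that $\sP_n(A)=\sup_{\mu\in\cM_n}\mu(A)$ satisfies:\\
{\rm(D1)} For all $n\in\D$ and all increasing events $A,A'$ determined by two $n$-blocks at distance at least $Kn$,
\[
\sP_{2n}(A\cap A')\leq\sP_n(A)\,\sP_n(A')+\alpha(n).
\]
{\rm(D2)} $\sup_{\mu\in\cM_1}E_\mu\int_0^1\xi_+(0,s)^q\,ds<\infty$. (For $q=\infty$: $\xi$ is bounded from above, uniformly in $\mu\in\cM_1$.)\\
It is called time-averaging if moreover\\
{\rm(D3)} $\lim_{n\to\infty}\sP_n\big(n^{-1}\int_0^n\xi(0,s)\,ds>\rho+\eps\big)=0$ for all $\eps>0$.
\end{definition}

The basic case is $\cM_n=\{\P\}$. Then (D1) is a one-sided covariance bound, (D2) is a moment condition, and (D3) follows from ergodicity in time. Larger sets $\cM_n$ allow a small increase of the density at each scale, which is needed for conservative dynamics.

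\subsubsection{Theorems: Initial condition and finiteness}

\begin{theorem}{\rm\bf[Initial condition]}\label{T:init}
Assume only \eqref{standing}, and let $\kappa\in(0,\infty)$, $\kappa\neq\kappa_*$.\\
{\rm(a)} The exponents for $u_0=\delta_0$ and $u_0\equiv1$ exist, and
\[
\lambda_0^{\delta_0}(\kappa)=\Lambda_\kappa(0),\qquad\lambda_0^{\one}(\kappa)=\lambda^*(\kappa).
\]
A.s., for every $u_0$, all limit points of $t^{-1}\log u(0,t)$ lie between these two numbers.\\
{\rm(b)} If $\xi$ is reversible or symmetric, then the two numbers are equal. Hence $\lambda_0^{u_0}(\kappa)$ exists, is deterministic and does not depend on $u_0$.
\end{theorem}

In case (b), $\kappa_*$ is the point where $\lambda_0^{\delta_0}$ becomes infinite. There is thus no exception when $\lambda_0^{\delta_0}$ is finite everywhere. The result of \cite{EHM1} also asserts convergence in mean, and one of its three hypotheses suffices for this.

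\begin{corollary}\label{C:L1}
If $\xi$ is reversible or symmetric, and G\"artner-positive-hyper-mixing in the sense of \cite{EHM1}, then $t^{-1}\log u(0,t)\to\lambda_0^{\delta_0}(\kappa)$ a.s.\ and in $L^1(\P)$ for all $\kappa>0$ and all $u_0$.
\end{corollary}

\begin{theorem}{\rm\bf[Finiteness and continuity]}\label{T:fin}
Suppose that $\xi$ is $(\alpha,q)$-decoupling and that
\begin{equation}\label{sum}
\sum_{n\in\D}n^{d/q}\alpha(n)^{1/r-1/q}<\infty\quad\text{for some }r\in(d+1,q).
\end{equation}
Then $\lambda^*(\kappa)<\infty$ for all $\kappa>0$. If $\xi$ is also time-averaging, then $\lambda_0^{\delta_0}$ and $\lambda_0^{\one}$ are continuous on $[0,\infty)$, with value $\rho$ at $0$.
\end{theorem}

For $\alpha(n)=Cn^{-a}$, condition \eqref{sum} reads
\begin{equation}\label{threshold}
q>(d+1)\Big(1+\frac da\Big).
\end{equation}
For $q=\infty$, the rate $\alpha(n)=C(\log 2n)^{-a}$ with $a>d+1$ is already enough.

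\subsubsection{Theorems: Slope at zero and sharpness}

\begin{theorem}{\rm\bf[Infinite slope at $\kappa=0$]}\label{T:lip}
Assume only \eqref{standing}.\\
{\rm(a)} Suppose that $\liminf_{\kappa\downarrow0}[\lambda_0^{\delta_0}(\kappa)-\rho]/\kappa<\infty$. Then for each unit vector $e$ there is a random variable $\varphi$ with $\E\exp|\varphi|<\infty$ such that $W_e(T)=\varphi\circ\theta_{(0,T)}-\varphi$ a.s.\ for every $T$. In particular, the slope is infinite as soon as
\[
\sup_{T>0}\E\exp\big(\tfrac12|W_e(T)|\big)=\infty\quad\text{for some }e.
\]
{\rm(b)} Conversely, let $(\varphi_t)_{t\in\R}$ be stationary, ergodic and absolutely continuous, with $\E|\dot\varphi_0|+\E\exp|\varphi_0|<\infty$. Then there is a $\xi$ with $W_e(T)=\pm(\varphi_T-\varphi_0)$, the sign being random, for which $0\leq\lambda_0^{\delta_0}(\kappa)-\rho\leq C\kappa$ for all $\kappa>0$.
\end{theorem}

\begin{theorem}{\rm\bf[Sharpness]}\label{T:sharp}
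There are fields satisfying \eqref{standing} of the following kinds.\\
{\rm(a)} For any $d\geq1$, $a>0$ and $q=(d+1)(1+d/a)$: a non-negative reversible field with i.i.d.\ sites that is $(Cn^{-a},q)$-decoupling with $\cM_n=\{\P\}$, for which $\lambda_0^{\delta_0}(\kappa)=\infty$ for all $\kappa>0$.\\
{\rm(b)} For $d=1$: a symmetric field with $\lambda_0^{\delta_0}(1)<\infty$ and $\lambda_0^{\one}(1)=\infty$.\\
{\rm(c)} For any $d\geq1$: a field of i.i.d.\ ergodic Markov chains, such that $\sup_{s\in[0,1]}\xi(0,s)$ has all exponential moments, for which $\lambda_0^{\delta_0}(\kappa)=\infty$ for all $\kappa>0$. The exponent of the bounded field $\xi\wedge1$ is discontinuous at $0$.
\end{theorem}

\subsubsection{Examples}

In the next statement, particles and opinions move as simple random walks of rate $1$. The system is in its standard equilibrium of non-trivial density (see \cite{GHM,L}).

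\begin{corollary}\label{C:ex}
Let $\xi$ be a positive multiple of the occupation field of independent random walks $(d\geq1)$, the symmetric exclusion process $(d\geq1)$ or the voter model $(d\geq3)$. Then for $\kappa>0$ the exponent $\lambda_0(\kappa)$ exists, is finite and does not depend on $u_0$. With $\lambda_0(0)=\rho$ it is continuous on $[0,\infty)$ and has infinite slope at $0$. Moreover, $\lim_{\kappa\to\infty}\lambda_0(\kappa)=\rho$.
\end{corollary}

\subsection{Discussion}\label{S1.4}

\step1 Theorems~\ref{T:init} and \ref{T:lip} and Corollary~\ref{C:L1} strictly strengthen the corresponding results of \cite{EHM1}. Definition~\ref{D:dec} is of a different form from G\"artner-mixing, and we do not claim that either implies the other. Convergence in mean is not claimed beyond Corollary~\ref{C:L1}. For bounded fields we have not identified the critical power of the logarithm.

\step2 By Theorem~\ref{T:sharp}(a--b), condition \eqref{threshold} fails to be sufficient already at equality, and $\kappa_*$ must be excluded in Theorem~\ref{T:init}. Part (c) shows that continuity at $0$ does not follow from ergodicity alone, which answers a question in \cite[Section~1.5]{GHM} negatively. It also shows that the example of independent Markov processes in \cite[Section~1.3.4]{EHM1} needs a quantitative assumption on the speed of mixing.

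\step3 In Corollary~\ref{C:ex}, continuity at $0$ is new for $d=1,2$ and for the voter model. The limit $\kappa\to\infty$ is new for exclusion in $d=1,2$ and for the voter model in $d=3,4$. In these last cases the annealed exponents are identically equal to $\sup\xi$ (see \cite[Section~1.3]{GHM}). So the merging of quenched and annealed exponents conjectured in \cite{EHM1}, which was refuted in \cite{EHM2} with infinite annealed exponents, fails even for bounded fields.

\step4 Several ideas are borrowed. Moving the base point in Kingman's theorem by means of the ergodic theorem is standard in homogenization; see \cite{AT}. The additional ingredient here is that a continuous-time walk can reach a prescribed site along an accelerating and randomized route, which makes one moment sufficient. Two-block renormalization is used in \cite{G,BHT}, increasing the density along the scales in \cite{BT}, and conditioning on a good past in \cite{KS}. Our recursion \eqref{rec} resembles that of Derrida and Retaux~\cite{DR}. Gains that add up over many scales, as in Section~\ref{S5.1}, appear in \cite{GGN}. The log-ratio equation \eqref{ode} is familiar from two-patch population models \cite{BLSS}, and the spectral step in Section~\ref{S6.3} follows \cite{EHM2}.

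\medskip
Sections~\ref{S2}--\ref{S6} contain the proofs. Constants $C$ and $c$ may change from line to line.

\section{Initial condition}\label{S2}

We collect two lemmas in Section~\ref{S2.1} and prove the key upper bound in Section~\ref{S2.2}. Theorem~\ref{T:init} and Corollary~\ref{C:L1} follow in Sections~\ref{S2.3}--\ref{S2.4}.

\subsection{Preparations}\label{S2.1}

We use two standard facts (see \cite[Chapter~6]{K}). Let $f\in L^1(\P)$.
\begin{itemize}
\item[(E1)] A.s., for every box $D\subset\R^{d+1}$, the average of $f\circ\theta_z$ over $z\in nD\cap(\Z^d\times\R)$ tends to $\E f$ as $n\to\infty$.
\item[(E2)] Along any increasing sequence of boxes containing the origin, the supremum of the averages of $|f|\circ\theta_z$ exceeds $a$ with probability at most $C_d\,\E|f|/a$.
\end{itemize}

By the Markov property, $F(z,z'')\geq F(z,z')+F(z',z'')$. Hence the \emph{cost} $F^-=\max\{-F,0\}$ is subadditive. By reversibility of the walk,
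\begin{equation}\label{usum}
u(0,t)=\sum_yu_0(y)\,e^{F((y,0),(0,t))}.
\end{equation}
Forcing the walk not to move gives
\begin{equation}\label{stay}
F^-((x,s),(x,t))\leq2d\kappa(t-s)+\int_s^t|\xi(x,v)|\,dv.
\end{equation}
Write $S(s,t)$ for the right-hand side at $x=0$. By Birkhoff's theorem, $S(0,t)/t$ converges a.s.\ and in $L^1$ to a finite random variable $\sigma$.

\begin{lemma}\label{L:step}
Each $F^-(z,z')$ is integrable. Let $Q\subset Q'$ be lattice cubes of sides $R$ and $2R$, and let $\tau=t-s>0$. The average of $F^-((x,s),(y,t))$ over $(x,y)\in Q\times Q'$, or over $Q'\times Q$, is at most
\[
C\Big[\tau+R\log\Big(2+\frac R\tau\Big)+R^{-d}\sum_{x\in Q'}\int_s^t|\xi(x,v)|\,dv\Big],\qquad C=C(d,\kappa).
\]
\end{lemma}

\begin{proof}
Fix a shortest lattice path for each displacement $y-x$, and let $m=\|y-x\|$. The walk makes exactly these $m$ steps in time $\tau$ with probability $e^{-2d\kappa\tau}(\kappa\tau)^m/m!$. Let $\Phi$ be the walk conditioned on this event. By Jensen's inequality,
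\[
F^-((x,s),(y,t))\leq2d\kappa\tau+m\log^+\frac m{\kappa\tau}+E\int_s^t|\xi(\Phi(v),v)|\,dv,
\]
which is integrable. For the averages, note that $m\leq2dR$ and that $\Phi$ stays in $Q'$. When the displacement and the jump times are fixed, paths with different starting points occupy different sites at every time. There are at most $(4R)^d$ displacements and $R^d(2R)^d$ pairs, so the bound follows.
\end{proof}

\begin{lemma}\label{L:king}
For $w=(x,s)\in\Z^d\times\N$, both $F(0,mw)/m$ and $F(-mw,0)/m$ converge a.s.\ to $s\Lambda_\kappa(x/s)$. Moreover, $2\Lambda_\kappa(0)\geq\Lambda_\kappa(v)+\Lambda_\kappa(-v)$.
\end{lemma}

\begin{proof}
Since $F^-$ is integrable, Kingman's theorem gives an a.s.\ limit $L\in(-\infty,\infty]$ of $F(0,mw)/m$ with mean $s\Lambda_\kappa(x/s)$. For fixed $z$ and a sufficiently large fixed $j$,
\[
F(z,z+mw)\geq F(jw,(m-j)w)-F^-(z,jw)-F^-((m-j)w,z+mw).
\]
The last term is integrable and its law does not depend on $m$, so it is $o(m)$ a.s. Thus $L\circ\theta_z\geq L$. Both sides have the same law, so they are equal, and $L$ is constant by ergodicity. The second sequence is treated in the same way. The last claim follows by concatenating the displacements $(tv,t)$ and $(-tv,t)$.
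\end{proof}

\subsection{An upper bound that is uniform in the starting point}\label{S2.2}

\begin{proposition}\label{P:up}
Suppose that $\lambda^*=\lambda^*(\kappa)<\infty$. Then a.s., for every $\eps>0$ and all large $t$,
\[
F((y,0),(0,t))\leq\lambda^*t+\eps(t+\|y\|)\qquad\forall\,y\in\Z^d.
\]
\end{proposition}

\begin{proof}
It suffices to prove the bound $\lambda^*t+\eps n$ for all large $n\in\D$, uniformly in $y\in[-n,n)^d$ and $0<t\leq n$. Fix $j\in\N$ and put $R=2^{-j}n$. We connect each endpoint to a block of size $R$, and then apply Lemma~\ref{L:king} between the two blocks.

\step1 \emph{The starting point.} Let $M_k$ be the supremum over $n\in\D$ of the average of $|\xi|$ over $[-n,n)^d\times[-2^{-(d+2)k}n,0]$. By (E2) and the Borel--Cantelli lemma, $M=\sup_{k}2^{-k}M_k<\infty$ a.s.

For $j\leq k\leq J=\log_2n$, let $Q_k$ be the dyadic cube of side $2^{-k}n$ that contains $y$. Put $\tau_k=2^{-(d+2)k}n$ for $k<J$, and $\tau_J=0$. By Lemma~\ref{L:step}, the average cost from $Q_k\times\{-\tau_k\}$ to $Q_{k+1}\times\{-\tau_{k+1}\}$ is at most
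\[
C\big[\tau_k+k2^{-k}n+2^{dk}\tau_kM_k\big]\leq C(k+M)2^{-k}n.
\]
Choose independent uniform points in these cubes and use subadditivity. Since $Q_J=\{y\}$, the average cost from $Q_j\times\{-\tau_j\}$ to $(y,0)$ is at most $C(j+M)R$.

Let $D=Q_j\times[-2R,-R)$. From a point of $D$ we can wait until time $-\tau_j>-R$. By \eqref{stay} and (E1), the average cost of waiting is at most $CR$ for large $n$. This is uniform in $y$, because after scaling by $n$ only finitely many boxes occur. Hence
\begin{equation}\label{start}
\text{the average of $F^-(z,(y,0))$ over $z\in D$ is at most }C(j+M)R.
\end{equation}

\step2 \emph{The endpoint.} Let $H$ be the supremum over $R\in\D$ of $R^{-1}$ times the average of $F^-(0,z)$ over $z\in[0,R)^d\times[R,3R)$. Then $H<\infty$ a.s. Indeed, pass through uniform points of $[0,2^i)^d\times\{2^i-1\}$ for $0\leq i\leq\log_2R$, and then wait. By Lemma~\ref{L:step}, \eqref{stay} and (E2), the $i$-th step costs $O(2^i)$ on average and the waiting costs $O(R)$, with a finite random constant.

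By Birkhoff's theorem there is a.s.\ an $h<\infty$ such that the set of times $t'$ with $H\circ\theta_{(0,t')}\leq h$ has positive density. For large $n$ and every $t\leq n$, the interval $(t,t+R]$ therefore contains such a $t'$, and $S(t,t')\leq(\sigma+1)R$. Choose $i\in\N$ with $iR\in[t'+R,t'+2R)$, and put $D'=[0,R)^d\times[iR,(i+1)R)$. Then
\begin{equation}\label{finish}
\text{the average of $F^-((0,t),z')$ over $z'\in D'$ is at most }(2h+\sigma+1)R.
\end{equation}

\step3 \emph{The middle part.} We have $D'=D+Rw$, where $w=(x,s)$ belongs to a finite subset of $\Z^d\times\N$ that depends only on $j$, and $t\leq sR\leq t+5R$. By Lemma~\ref{L:king} there is an $m_0$ such that the event
\[
G=\{F(0,mw)\leq m(s\lambda^*+1)\text{ for all }m\geq m_0\text{ and all these }w\}
\]
has probability larger than $\frac12$. By (E1), for large $n$ more than half of the points $z\in D$ satisfy $\theta_z\xi\in G$. Each of the costs in \eqref{start} and \eqref{finish} exceeds four times the stated bound on at most a quarter of its block. Hence there is a $z\in D$ with $\theta_z\xi\in G$ for which neither $z$ nor $z'=z+Rw$ is exceptional. For this $z$,
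\[
F((y,0),(0,t))\leq F(z,z')+F^-(z,(y,0))+F^-((0,t),z')\leq\lambda^*t+C'j2^{-j}n.
\]
The random constant $C'$ does not depend on $j$, so the claim follows by taking $j$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{T:init}}\label{S2.3}

\step1 \emph{Lower bounds.} Lemma~\ref{L:king} gives $\lambda_0^{\delta_0}(\kappa)=\Lambda_\kappa(0)$ along integer times, and \eqref{stay} extends this to real times. This holds for every $\kappa>0$. If $u_0(y)>0$, then
\begin{equation}\label{low}
\log u(0,t)\geq\log u_0(y)-F^-((y,0),(0,1))+F((0,1),(0,t)),
\end{equation}
so the lower limit is at least $\Lambda_\kappa(0)$.

Now let $u_0\equiv1$, $w=(x,s)$ and $a<\Lambda_\kappa(x/s)$. The events $G_k=\{F(-mw,0)\geq ams\ \forall\,m\geq k\}$ increase to an event of full probability. By Birkhoff's theorem there is a.s.\ a $k$ such that the set of $m$ with $\theta_{(0,ms)}\xi\in G_k$ has positive density. For such $m\geq k$, the term $y=-mx$ in \eqref{usum} gives $u(0,ms)\geq e^{ams}$. The gaps between these $m$ are $o(m)$, so by \eqref{stay} the lower limit is at least $a$. Hence it is at least $\lambda^*(\kappa)$. This proves (a) for $\kappa>\kappa_*$.

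\step2 \emph{Upper bound.} For $\kappa<\kappa'$, the density of the law of $X^\kappa$ with respect to that of $X^{\kappa'}$ on $[0,t]$ is $(\kappa/\kappa')^Ne^{2d(\kappa'-\kappa)t}$, where $N$ is the number of jumps. Therefore
\begin{equation}\label{girs}
F_\kappa((y,0),(0,t))\leq F_{\kappa'}((y,0),(0,t))+2d(\kappa'-\kappa)t-b\|y\|,\qquad b=\log(\kappa'/\kappa).
\end{equation}
In particular, $\Lambda_\kappa(v)+2d\kappa$ is non-decreasing in $\kappa$.

Let $\kappa<\kappa_*$ and choose $\kappa'>\kappa$ with $\lambda^*(\kappa')<\infty$. By Proposition~\ref{P:up} at $\kappa'$ and \eqref{girs}, for large $t$ and all $y$ we have $F_\kappa((y,0),(0,t))\leq Ct-b\|y\|/2$. So for a large constant $C_1$, the terms with $\|y\|>C_1t$ contribute at most $e^{\lambda^*(\kappa)t}$ to \eqref{usum}. There are $O(t^d)$ other terms, and by Proposition~\ref{P:up} at $\kappa$ each is at most $e^{\lambda^*(\kappa)t+o(t)}$. This completes (a).

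\step3 Either symmetry gives $\Lambda_\kappa(v)=\Lambda_\kappa(-v)$. Part (b) now follows from Lemma~\ref{L:king}.\qed

\subsection{Proof of Corollary~\ref{C:L1}}\label{S2.4}

We use the following consequences of the hypothesis, from \cite[Sections~1.3 and 3]{EHM1}. First, $\sup_{s\in[0,1]}\xi(0,s)$ has all positive exponential moments. Second, $\lambda_0^{\delta_0}$ is finite everywhere. Third, for large $C_1$ there is a $C$ with $\sum_{t\in\N}\P(E_t)<\infty$. Here $E_t$ is the event that \eqref{FK}, with $x=0$ and $u_0\equiv1$ and restricted to paths in $[-C_1t\log t,C_1t\log t]^d$, exceeds $e^{Ct}$.

Thus $\kappa_*=\infty$, and it remains to prove uniform integrability. For the negative part this follows from \eqref{low} and \eqref{stay}. For the positive part take $u_0\equiv1$. By a union bound,
\[
\Theta=\sup_{x\in\Z^d,\,j\in\N_0}\Big[\sup_{s\in[j,j+1]}\xi(x,s)-\log(1+j+\|x\|)\Big]_+
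\]
is integrable. For a path with $N$ jumps, the exponential in \eqref{FK} is at most $e^{t\Theta}(1+t)^te^N$. By the Poisson tail of $N$, paths with $N>C_1t\log t$ contribute at most $e^{t(\Theta+C)}$ when $C_1\geq2$. Hence, for large $t\in\N$,
\[
t^{-1}\log u(0,t)\leq C+\Theta+\log(1+t)\one_{E_t}.
\]
For every large real $t$ there is an integer $t'\in[t,2t]$ with $\P(E_{t'})\leq C/t$. Since $\log u(0,t)\leq\log u(0,t')+S(0,2t)$, the claim follows.\qed

\section{Finiteness and continuity at $\kappa=0$}\label{S3}

\subsection{Strategy of the proof}

On each scale we allow a path a small gain in every block it visits, and pass only the excess to the next scale. A large excess comes either from one sub-block, whose weight is then diluted, or from two distant sub-blocks, which decouple. Section~\ref{S3.2} treats one scale and Section~\ref{S3.3} iterates the estimate. Section~\ref{S3.4} supplies the initial estimate, and Section~\ref{S3.5} concludes.

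Fix $r$ as in \eqref{sum}, and put
\[
\beta(n)=n^{d/q}\alpha(n)^{1/r-1/q},\qquad\bar\beta(n)=\sum_{m\in\D,\,m\geq n}\beta(m),\qquad
[Y]_n=\sup_{y>0}y\,\sP_n(Y>y)^{1/r}.
\]
For $Y,Y'\geq0$ we have $[Y+Y']_n\leq2[Y]_n+2[Y']_n$. A \emph{path} is a right-continuous nearest-neighbour path $\Phi\colon[0,t]\to\Z^d$ with $\Phi(0)=0$ and with $N(\Phi)<\infty$ jumps. For a block $B=Q\times I$ let
\[
M(B)=2\int_I\max_{x\in Q}\xi_+(x,s)\,ds,
\]
and let $M(B,\Phi)$ be the same integral restricted to the times at which $\Phi(s)\in Q$. If $B$ is an $n$-block, then $(M(B)/2n)^q\leq n^{-1}\sum_{x\in Q}\int_I\xi_+(x,s)^q\,ds$. So (D2) gives
\begin{equation}\label{cap}
\sP_1(M(B)/n>y)\leq(Cn^{d/q}/y)^q,
\end{equation}
with the obvious reading for $q=\infty$. Constants in this section depend only on $d,K,q,r$ and the bound in (D2).

\subsection{Step 1: One scale}\label{S3.2}

\begin{lemma}\label{L:one}
There are $\ell\in\D\setminus\{1\}$, $\eps\in(0,1)$ and $C_1$ such that the following holds for all $n\in\D$ and $\delta>0$. Let $(Y_i)$ be at most $(2\ell)^{d+1}$ non-negative increasing variables, with $Y_i$ determined by an $n$-block $B_i$ and $[Y_i]_n\leq\eps\delta$. Suppose that, for some $\ell n$-block $B$,
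\[
0\leq Y\leq\frac1\ell\min\Big\{\frac{M(B)}{n},\ \max_J\sum_{i\in J}(Y_i-\delta)_+\Big\},
\]
where $J$ runs over the index sets whose blocks are pairwise disjoint. Then $[Y]_{\ell n}\leq\eps\big(\frac12\delta+C_1\beta(n)\big)$.
\end{lemma}

\begin{proof}
Put $L=(2\ell)^{d+1}$ and $C_0=(2K+3)^{d+1}$. Write $i\perp j$ when $B_i$ and $B_j$ are at distance at least $Kn$. In a set $J$, all but at most $C_0$ blocks are that far from the block with the largest $Y_i$. Hence
\[
Y\leq\frac{C_0}\ell\max_iY_i+L\max_{i\perp j}(Y_i\wedge Y_j-\delta)_+.
\]
For $y>0$ we have $\sP_n(Y_i>\delta+y)\leq\min\{\eps^r,(\eps\delta/y)^r\}$. Since $\sP_{\ell n}\leq\sP_{2n}\leq\sP_n$, a union bound and (D1) give
\[
\sP_{\ell n}(Y>y)\leq\Big[L\Big(\frac{2C_0}\ell\Big)^r+L^2(2L\eps)^r\Big]\Big(\frac{\eps\delta}y\Big)^r+L^2\alpha(n).
\]
Because $r>d+1$, we can choose first $\ell$ and then $\eps$ so that the square bracket is at most $2^{-r}$. By \eqref{cap}, the last term may be replaced by
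\[
\min\{L^2\alpha(n),(Cn^{d/q}/y)^q\}\leq(L^2\alpha(n))^{1-r/q}(Cn^{d/q}/y)^r\leq(C\beta(n)/y)^r.\qedhere
\]
\end{proof}

Given a starting scale $n$ and a number $a>0$, we set
\begin{equation}\label{deltas}
n_k=n\ell^k,\qquad\delta_0=a/\eps,\qquad\delta_{k+1}=\tfrac12\delta_k+C_1\beta(n_k).
\end{equation}
Then $\Sigma=\sum_k\delta_k\leq C(a+\bar\beta(n))$.

\subsection{Step 2: All scales}\label{S3.3}

\begin{proposition}\label{P:path}
Let $n\in\D$ and $a>0$. For each grid $n$-block $B$, let $Y(B)\geq0$ be increasing and determined by $B$, with $[Y(B)]_n\leq a$. Suppose that, for all paths of duration $t\in n\N$,
\[
g(B,\Phi)\leq\min\{nY(B),M(B,\Phi)\}.
\]
Then a.s., for all large $t\in n\N$ and all such paths,
\[
\sum_Bg(B,\Phi)\leq C\big(a+\bar\beta(n)\big)\big(t+N(\Phi)\big).
\]
\end{proposition}

\begin{proof}
Use \eqref{deltas}. Put $Y_0=Y$, and for a grid $n_{k+1}$-block $B$ define
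\begin{equation}\label{rec}
Y_{k+1}(B)=\min\Big\{\frac{M(B)}{n_{k+1}},\ \frac1\ell\sum_{B'\subset B}(Y_k(B')-\delta_k)_+\Big\},
\end{equation}
where the sum is over grid $n_k$-blocks. These variables are increasing, and Lemma~\ref{L:one} gives $[Y_k(B)]_{n_k}\leq\eps\delta_k$ for all $k$. In particular, $\P(Y_k(B)>\Sigma)\leq\delta_k/\Sigma$. By the Borel--Cantelli lemma, a.s.\ for all large $k$ we have $Y_k\leq\Sigma$ on the $2^d$ blocks that make up $[-n_k,n_k)^d\times[0,n_k)$.

For a grid $n_k$-block $B$, let $g(B,\Phi)$ be the sum of $g$ over the grid $n$-blocks in $B$. Let $\nu_j(B)$ be the number of grid $n_j$-blocks in $B$ that $\Phi$ meets. We claim that
\begin{equation}\label{ind}
g(B,\Phi)\leq n_kY_k(B)+\sum_{j<k}\delta_jn_j\nu_j(B).
\end{equation}
This is true for $k=0$. If the minimum in \eqref{rec} is attained by the first term, use $g(B,\Phi)\leq M(B)$. Otherwise, sum \eqref{ind} over the sub-blocks met by $\Phi$, and use $Y_k\leq(Y_k-\delta_k)_++\delta_k$. The other sub-blocks have $g\leq0$. This proves \eqref{ind}.

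Let $L=t+N(\Phi)$, and let $k$ be minimal with $n_k>L$. Then $\Phi$ lies in the $2^d$ blocks above, and $n_k\leq\ell L$. For $j<k$, cut $\Phi$ at the multiples of $n_j$ in time and after every $n_j$ jumps. This produces at most $2L/n_j$ pieces, each meeting at most $3^d$ grid $n_j$-blocks. So \eqref{ind} bounds the total gain by $C\Sigma L$.
\end{proof}

\subsection{Step 3: Paths that do not move}\label{S3.4}

For the rest of this section we subtract $\rho$ from the field, so that $\rho=0$. For $T\in\D$ put
\[
a_T=\Big[\Big(\frac1T\int_0^T\xi(0,s)\,ds\Big)_+\Big]_T+\bar\beta(T).
\]
By (D2) and $q>r$, this number is finite, and it tends to $0$ if (D3) holds. For a set $B=Q\times I$ let $A(B)=\max_{x\in Q}\big(|I|^{-1}\int_I\xi(x,s)\,ds\big)_+$.

\begin{lemma}\label{L:const}
For each $T\in\D$ there is an $n\in\D$, $n\geq T$, such that $[A(B)]_n\leq Ca_T$ for all $n$-blocks $B$.
\end{lemma}

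\begin{proof}
Use \eqref{deltas} with starting scale $T$ and $a=a_T$. For $0\leq k\leq k_0=\log_2T$, consider rectangles $B$ with integer corners, spatial side $(2\ell)^k$ and duration $n_k=T\ell^k$. Each lies in an $n_k$-block with the same time interval, and for $k=k_0$ it is such a block. Put $Y_k(B)=(A(B)-\sum_{j<k}\delta_j)_+$.

A rectangle $B$ of level $k+1$ splits into $(2\ell)^d\ell$ rectangles of level $k$. A site attaining $A(B)$ runs through a column $B_1,\dots,B_\ell$ of these, with disjoint time intervals, and
\[
Y_{k+1}(B)\leq\frac1\ell\sum_{i=1}^\ell(Y_k(B_i)-\delta_k)_+.
\]
Also $Y_{k+1}(B)\leq M(\hat B)/n_{k+1}$ for the block $\hat B$ containing $B$. By Lemma~\ref{L:one} and induction, $[Y_k(B)]_{n_k}\leq\eps\delta_k$. Take $n=n_{k_0}$ and use $A\leq Y_{k_0}+\Sigma$.
\end{proof}

\subsection{Step 4: Proof of Theorem~\ref{T:fin}}\label{S3.5}

Fix $T$, and let $n$ be given by Lemma~\ref{L:const}. By \eqref{cap} and $q>r$, there is a $b<\infty$ with $[(M(B)-b)_+/n]_n\leq a_T$ for all $n$-blocks $B$. For $B=Q\times I$, let $N_B$ count the jumps of $\Phi$ during $I$ that start or end in $Q$, and put
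\[
g(B,\Phi)=\int_0^t\one_B(\Phi(s),s)\,\xi(\Phi(s),s)\,ds-bN_B.
\]
If $N_B=0$, then $\Phi$ either misses $B$ or is constant during $I$, and so $g\leq nA(B)$. If $N_B\geq1$, then $g\leq M(B)-b$. Proposition~\ref{P:path} thus applies with $Y(B)=A(B)+(M(B)-b)_+/n$. Each jump is counted in at most two blocks. Hence a.s., for all large $t\in n\N$ and all paths,
\[
\int_0^t\xi(\Phi(s),s)\,ds\leq Ca_T\,t+(Ca_T+2b)N(\Phi).
\]
Since $N(X^\kappa)$ is Poisson with mean $2d\kappa t$, Lemma~\ref{L:king} gives
\begin{equation}\label{bound}
\lambda^*(\kappa)\leq Ca_T+2d\kappa\big(e^{Ca_T+2b}-1\big)<\infty.
\end{equation}

Now assume (D3). Let $\kappa\downarrow0$ and then $T\to\infty$ in \eqref{bound}. Since $\lambda^*(\kappa)\geq\Lambda_\kappa(0)\geq0$ by Jensen's inequality, both exponents tend to $0$. Their value at $\kappa=0$ is the limiting time average of $\xi(0,\cdot)$. It has mean $0$ and is non-positive by (D3), so it vanishes. Finally, $F+2d\kappa t$ is convex in $\log\kappa$ by H\"older's inequality. The same then holds for $\Lambda_\kappa(0)+2d\kappa$ and $\lambda^*(\kappa)+2d\kappa$, which gives continuity on $(0,\infty)$.\qed

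\section{Infinite slope at $\kappa=0$}\label{S4}

We prove Theorem~\ref{T:lip}. Steps 1--3 give part (a), and Step 4 gives part (b).

\step1 Put $f(t)=\xi(e,t)-\xi(0,t)$ and consider
\begin{equation}\label{ode}
\dot\psi=f-2\kappa\sinh\psi.
\end{equation}
Any solution satisfies $\frac d{dt}|\psi|\leq|f|-2\kappa|\psi|$ a.e., and the difference of two solutions decays at rate at least $2\kappa$. So the solutions started from $0$ at times $s'<s$ differ at time $t\geq s$ by at most $\int_{-\infty}^se^{-2\kappa(t-v)}|f(v)|\,dv$. This tends to $0$ a.s.\ as $s\to-\infty$. The limit is a solution $\psi_\kappa$ with $\psi_\kappa(t)=\psi_\kappa(0)\circ\theta_{(0,t)}$.

\step2 Let $(a,b)$ solve
\[
\dot a=\kappa b+\xi(0,t)a,\qquad\dot b=\kappa a+\xi(e,t)b,\qquad a(0)=1,\quad b(0)=e^{\psi_\kappa(0)}.
\]
Then $\log(b/a)$ solves \eqref{ode}, so it equals $\psi_\kappa$. Therefore
\begin{equation}\label{ab}
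\frac d{dt}\,\frac12\log(ab)=\frac12[\xi(0,t)+\xi(e,t)]+\kappa\cosh\psi_\kappa(t).
\end{equation}
The pair $e^{-2d\kappa t}(a,b)$ is given by the Feynman--Kac formula for the walk killed on leaving $\{0,e\}$. For $x,y\in\{0,e\}$ and $m\in\N$, Lemma~\ref{L:step} gives $F((x,0),(y,m))\leq F((0,-1),(0,m+1))+o(m)$ a.s. Hence $a$ and $b$ grow at exponential rate at most $\Lambda_\kappa(0)+2d\kappa$ along the integers. Applying Birkhoff's theorem to \eqref{ab} and taking expectations, we get
\begin{equation}\label{slope}
\frac{\lambda_0^{\delta_0}(\kappa)-\rho}\kappa\geq\E\cosh\psi_\kappa(0)-2d.
\end{equation}

\step3 Suppose that the left-hand side of \eqref{slope} is bounded along a sequence $\kappa\downarrow0$. Along a subsequence, $\psi_\kappa(0)$ converges weakly in $L^2(\P)$ to some $\varphi$. By convexity and Fatou's lemma, $\E\cosh\varphi<\infty$. By \eqref{ode},
\[
\psi_\kappa(0)\circ\theta_{(0,T)}-\psi_\kappa(0)=W_e(T)-2\kappa\int_0^T\sinh\psi_\kappa(t)\,dt.
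\]
The last term is $O(\kappa T)$ in $L^1(\P)$, so $\varphi\circ\theta_{(0,T)}-\varphi=W_e(T)$. By Cauchy--Schwarz, $\E\exp(\frac12|W_e(T)|)\leq\E\exp|\varphi|$ for all $T$.

\step4 Put $\xi(x,t)=\frac12\varsigma(-1)^{\|x\|}\dot\varphi_t$, with $\varsigma$ an independent fair sign. This field satisfies \eqref{standing} with $\rho=0$, and it has the required $W_e$. Along a path with jump times $t_i$, the integral of $\xi$ is at most $\frac12|\varphi_0|+\frac12|\varphi_t|+\sum_i|\varphi_{t_i}|$. The jump times form a Poisson process of rate $2d\kappa$, so $\lambda_0^{\delta_0}(\kappa)\leq2d\kappa(\E\exp|\varphi_0|-1)$. The lower bound follows from Jensen's inequality.\qed

\section{Sharpness}\label{S5}

The three parts of Theorem~\ref{T:sharp} are proved in Sections~\ref{S5.1}--\ref{S5.3}.

\subsection{The critical moment}\label{S5.1}

\step1 \emph{The field.} Since $q>d+1$, there is a $\vartheta>1$ with $\vartheta\big(\frac1q+\frac d{d+1}\big)=1$. Put $s_k=k^{-\vartheta}$. Lengths $L_k\geq2L_{k-1}$ will be chosen below. A \emph{rod} of level $k\geq1$ is a set $\{x\}\times[t,t+L_k)$, and its height is $h_k=s_k^{1/q}L_k^{a/(d+1)}$. The starting points of the rods form independent Poisson processes on $\Z^d\times\R$ of intensities $L_k^{-(a+d+1)}$. Let $\xi(x,t)$ be the largest height of a rod covering $(x,t)$, or $0$ if there is none.

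This field is reversible and has i.i.d.\ sites. Since $qa/(d+1)=a+d$,
\[
\E(\xi(0,0)^q)\leq\sum_kh_k^qL_k^{-(a+d)}=\sum_ks_k<\infty.
\]
Rods shorter than $n$ cannot meet two $n$-blocks at distance at least $n$. The expected number of other rods meeting a given $n$-block is at most $2n^d\sum_{k\colon L_k\geq n}L_k^{-(a+d)}\leq Cn^{-a}$. This gives (D1).

\step2 \emph{The gain on one level.} Let $F_k$ be computed from the rods of levels at most $k$. Put $R_k=\sum_{j>k}s_j$ and
\[
m_k=\liminf_{t\to\infty}\frac1t\min_{\|x\|\leq R_kt}\E F_k((0,0),(x,t)).
\]
These numbers are finite. We claim that, for fixed $\kappa$ and all sufficiently large $L_k$,
\begin{equation}\label{gain}
m_k\geq m_{k-1}+c/k,\qquad c=c(d)>0.
\end{equation}
Put $\tau=s_k^{-d/(d+1)}L_k^{1+a/(d+1)}$. Then $h_kL_k/\tau=1/k$, and $L_k/\tau\to0$ as $L_k\to\infty$. Cut the segment from $(0,0)$ to $(x,t)$ into pieces of durations in $[\tau,2\tau]$, and round their endpoints to lattice sites.

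For each piece, consider the points in the middle third of its time interval that are within spatial distance $s_k\tau/4$ of the segment. They have volume at least $cs_k^d\tau^{d+1}=cL_k^{a+d+1}$. So, with probability at least $c'(d)>0$, a rod of level $k$ starts at one of them. In that case go to the start of the rod, stay on it, and go on to the end of the piece. Otherwise go to the end directly.

For large $L_k$, each leg off the rod lasts at least $\tau/4$ and has mean speed at most $R_k+s_k=R_{k-1}$. On these legs use $F_k\geq F_{k-1}$, and note that $F_{k-1}$ is independent of the rods of level $k$. The rod contributes at least $(h_k-2d\kappa)L_k$. Thus a piece of duration $\tau'$ contributes in expectation at least $m_{k-1}\tau'+c'h_kL_k-o(\tau)$, and \eqref{gain} follows.

\step3 Choose $L_k$ inductively so that \eqref{gain} holds for $\kappa=1,\frac12,\dots,\frac1k$. For $\kappa=1/j$ we get $\Lambda_\kappa(0)\geq m_k\to\infty$. By \eqref{girs}, $\Lambda_\kappa(0)=\infty$ for all $\kappa>0$.\qed

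\subsection{The exceptional value of $\kappa$}\label{S5.2}

\step1 \emph{The field.} Let $d=\kappa=1$. Let $(\phi(x))_{x\in\Z}$ be a two-sided simple random walk with $\phi(0)=0$. Independently, let $(V_i,U_i,\varsigma_i)_{i\in\Z}$ be i.i.d.\ triples. Here $V_i\geq2$ is an integer with $\P(V_i\geq v)\asymp v^{-1/3}$, the variable $U_i$ is uniform on $\{0,\dots,V_i-1\}$, and $\varsigma_i$ is an independent fair sign. Put $a_i(x)=(U_i+\varsigma_ix)\bmod V_i$ and $\chi(s)=\min\{s,1,3-s\}_+$. Define
\[
h(x,i+s)=e^{\phi(x)}\,V_i^{-\frac54\chi((V_i+2)s-a_i(x))}\quad(0\leq s\leq1),\qquad
\xi=-\frac{\partial_th+\Delta h}h.
\]
The function $h$ is continuous in time, and $h(x,i)=e^{\phi(x)}$. At each site, $\chi$ is positive only during a time $3/(V_i+2)$ of $[i,i+1]$. Hence
\begin{equation}\label{small}
\int_i^{i+1}|\xi(x,s)|\,ds\leq CV_i^{1/4}\qquad\forall\,x\in\Z,
\end{equation}
and the right-hand side is integrable. The field involves only the increments of $\phi$. After an independent uniform time shift in $[0,1)$, which does not affect the estimates below, it is stationary and symmetric. It is ergodic, because the triples are i.i.d.\ in time and the increments of $\phi$ are i.i.d.\ in space.

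Let $\hat X$ be the chain that jumps from $x$ to $x\pm1$ at rate $h(x\pm1,t)/h(x,t)$. Comparing the weights of individual paths, we find
\begin{equation}\label{doob}
e^{F((x,s),(y,t))}=\frac{h(x,s)}{h(y,t)}\,P\big(\hat X(t)=y\mid\hat X(s)=x\big).
\end{equation}
Therefore $\lambda_0^{\delta_0}(1)\leq0$.

\step2 \emph{Fast transport.} Fix $i$ with $V=V_i$ large. Suppose that $\varsigma_i=1$; the other case is its mirror image. Put $t_x=i+a_i(x)/(V+2)$. For $-U_i<x<0$, parametrize $[t_x,t_{x+1}]$ linearly by $s\in[0,1]$. On this interval the rate from $x$ to $x+1$ is at least $e^{-1}V^{5s/4}$. The rate from $x$ to $x-1$, and both rates out of $x+1$, are at most $e$. So $\hat X$ goes from $(x,t_x)$ to $(x+1,t_{x+1})$ with probability at least
\[
e^{-C/V}\big(1-\exp\{-cV^{1/4}/\log V\}\big).
\]
The $V$-th power of this number is bounded away from $0$. Since $h(x,t_x)=e^{\phi(x)}$, formula \eqref{doob} gives $F((y,t_y),(0,t_0))\geq\phi(y)-C$ for all $-U_i<y<0$.

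\step3 Let $u_0\equiv1$ and $1\leq i\leq t-1$. Wait at $y$ before the transport, and at $0$ after it. By \eqref{stay}, \eqref{small} and the law of large numbers, this costs $O(t)$, uniformly in $y$ and $i$. Next, $\P(U_i\geq v)\geq cv^{-1/3}$, so a.s.\ for all large $t$ there is such an $i$ with $U_i\geq t^{5/2}$. Finally, by the reflection principle and the Borel--Cantelli lemma along powers of $2$, a.s.\ $\max_{0\leq y<U}\phi(\pm y)\geq U^{9/20}$ for both signs and all large $U$. Hence $\log u(0,t)\geq t^{9/8}-O(t)$.\qed

\subsection{Slowly mixing Markov chains}\label{S5.3}

Put $L_k=e^{k^3}$. Consider the chain on $\N_0$ that jumps from $0$ to $k\geq1$ at rate $e^{-k^2}/L_k$, and from $k$ to $0$ at rate $1/L_k$. It is ergodic, with invariant law $\pi(k)\propto e^{-k^2}$. In equilibrium its supremum over $[0,1]$ is at least $k$ with probability $O(e^{-k^2})$.

Place independent stationary copies at the sites of $\Z^d$. A given site stays in state $k$ throughout $[0,L_k]$ with probability $\pi(k)/e$. So, with probability tending to $1$, there is such a site within distance $e^{2k^2}=o(L_k)$ of the origin. Go there at bounded speed, wait, and return. This gives $F((0,0),(0,L_k))\geq(k-2d\kappa-o(1))L_k$, and hence $\lambda_0^{\delta_0}(\kappa)=\infty$. For $\xi\wedge1$ the same route gives $\lambda_0^{\delta_0}(\kappa)\geq1-2d\kappa$ for $\kappa>0$, whereas $\lambda_0^{\delta_0}(0)=1-\pi(0)$.\qed

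\section{Examples}\label{S6}

We prove Corollary~\ref{C:ex}. Section~\ref{S6.1} gives a concentration bound, Section~\ref{S6.2} verifies Definition~\ref{D:dec}, and Section~\ref{S6.3} concludes. The multiplicative factor only affects constants, so we take it to be $1$.

Write $\zeta_t$ for the configuration at time $t$, and $p_t$ for the kernel of the rate-$1$ walk. All three systems are symmetric and ergodic, and $E(\zeta_t\mid\zeta_0)=p_t*\zeta_0$. Exclusion (via stirring) and the voter model have graphical representations, in which $\zeta_t(x)$ is found by following a simple random walk backwards from $(x,t)$; see \cite{L}.

\subsection{A concentration bound}\label{S6.1}

\begin{lemma}\label{L:conc}
Let $\rho'\in[\rho,\rho+1]$. Suppose that $\zeta$ is in equilibrium, or starts from a finite configuration $\eta$ with $p_t*\eta\leq\rho'$. Then, for every probability vector $f$ and $\eps\in(0,1]$,
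\[
\operatorname{Var}\langle f,\zeta_t\rangle\leq C\|f\|_\infty^{1/3},\qquad
P(\langle f,\zeta_t\rangle>\rho'+\eps)\leq\exp\{-c\eps^2\|f\|_\infty^{-1/3}\}.
\]
\end{lemma}

\begin{proof}
For independent walks, $\langle f,\zeta_t\rangle$ is a sum of independent terms in $[0,\|f\|_\infty]$, or a Poisson sum of such terms, with total mean at most $\rho'$. Bernstein's inequality applies.

For the other two systems, $s\mapsto\langle p_{t-s}*f,\zeta_s\rangle$ is a martingale with jumps bounded by $\|f\|_\infty$. For exclusion its predictable quadratic variation is at most
\[
\frac1{2d}\int_0^\infty\sum_{\rm edges}(\nabla p_v*f)^2\,dv=\tfrac12\|f\|_2^2\leq\|f\|_\infty.
\]
For the voter model it is at most
\[
\int_0^\infty\|p_v*f\|_2^2\,dv\leq\int_0^\infty\min\{\|f\|_\infty,Cv^{-3/2}\}\,dv\leq C\|f\|_\infty^{1/3}.
\]
A martingale with jumps at most $b$ and predictable variation at most $V$ exceeds its initial value by $\eps$ with probability at most $\exp\{-\eps^2/2(V+b\eps)\}$; see \cite{vdG}. This gives the claim for a fixed initial configuration. In equilibrium, condition on $\zeta_{-s}$ and let $s\to\infty$. The conditional mean tends to $\rho$ in $L^2$ by ergodicity in space.
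\end{proof}

\subsection{Decoupling}\label{S6.2}

\step1 \emph{The sets of laws.} Put $\rho_n=\rho+n^{-1/24}$. Choose $s\in\R$, $v\geq0$ and a finite configuration $\eta$ with $p_v*\eta\leq\rho_n$. Start $\zeta$ from $\eta$ at time $s-v-n$, and put $\xi(x,t)=\zeta_t(x)\one\{t\geq s\}$. Let $\cM_n$ consist of the laws of all these fields, together with $\P$, for which we set $s=-\infty$. These sets are nested and closed under shifts. At all times $t\geq s-n$ the mean occupation is at most $\rho_n$.

Each $\xi(x,t)$ is bounded, or Poisson, or a sum of independent Bernoulli variables with bounded total mean. It therefore has uniform exponential tails, and (D2) holds for all $q<\infty$. For $s\leq t<t'$, Lemma~\ref{L:conc} gives
\[
\operatorname{Cov}(\zeta_t(0),\zeta_{t'}(0))=\operatorname{Cov}\big(\zeta_t(0),(p_{t'-t}*\zeta_t)(0)\big)\leq C(1+t'-t)^{-1/12}.
\]
So (D3) follows from Chebyshev's inequality.

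\step2 \emph{A good past.} We prove (D1) with $K=4$ and $\alpha(n)=C\exp\{-cn^{1/12}\}$. Let $\mu\in\cM_{2n}$. Let $A,A'$ be increasing events determined by $n$-blocks $B,B'$ at distance at least $4n$, where $B'$ starts no earlier than $B$. Let $s'$ be the maximum of $s$ and the starting time of $B'$, and put $t_0=s'-2n$. Both blocks end by time $t_0+3n$. Let $U,U'$ be the $n$-neighbourhoods of their spatial cubes. Either $B$ ends before $t_0$, or $U$ and $U'$ are at distance at least $2n$.

Put $\eta'=\zeta_{t_0}\one_{U'}$ and $G=\{p_n*\eta'\leq\rho_n\}$. Then $P(G^c)\leq C\exp\{-cn^{1/12}\}$. For the $O(n^d)$ sites within distance $n$ of $U'$, this follows from Lemma~\ref{L:conc} with $\|f\|_\infty\leq Cn^{-1/2}$ and $\eps=\rho_n-\rho_{2n}$. At all other sites $p_n*\eta'\leq Ce^{-cn}\sum_x\eta'(x)$, and Markov's inequality applies. On $G$, the dynamics started from $\eta'$ at time $t_0$ and observed from time $s'$ has a law in $\cM_n$.

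\step3 \emph{Localization.} Define $\tilde\xi\leq\xi$ on $B'$ as follows. For independent walks, count only the particles that are in $U'$ at time $t_0$. For the other systems, put $\tilde\xi=0$ at the points whose backward walk leaves $U'$ before reaching time $t_0$. Do the same, with $U$, on the part of $B$ after $t_0$, and put $\tilde\xi=\xi$ on the rest of $B$.

For $\tilde\xi$ and $\xi$ to differ on $B\cup B'$, some walk must travel a distance at least $n$ in time $3n$. This has probability at most $Ce^{-cn}$, by a first moment bound. For particles we sum over their positions at time $t_0$, where the mean occupation is bounded. For backward walks it is enough to consider those starting at the end of a block or next to a ring of a Poisson clock, and their expected number is $O(n^{d+1})$.

Given the past up to $t_0$, the restrictions of $\tilde\xi$ to $B$ and $B'$ are independent, since they use disjoint sets of particles or clocks. On $B'$, the field $\tilde\xi$ is dominated by the dynamics started from $\eta'$ and observed from time $s'$. As the events are increasing,
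\[
\mu(A\cap A')\leq P(\tilde\xi\in A,\ \tilde\xi\in A',\ G)+\alpha(n)\leq\mu(A)\,\sP_n(A')+\alpha(n).
\]
This is (D1).

\subsection{Proof of Corollary~\ref{C:ex}}\label{S6.3}

\step1 Existence, finiteness, independence of $u_0$ and continuity follow from Theorems~\ref{T:init} and \ref{T:fin}. For $f=\delta_e-\delta_0$, translation invariance gives
\[
\operatorname{Cov}(\langle f,\zeta_0\rangle,\langle f,\zeta_t\rangle)=\operatorname{Var}\langle p_{t/2}*f,\zeta_0\rangle\geq0.
\]
This function of $t$ is continuous, and positive at $0$. So $\E(W_e(T)^2)\geq cT$ for $T\geq1$, and Theorem~\ref{T:lip} gives the infinite slope.

\step2 It remains to let $\kappa\to\infty$. Fix $\eps\in(0,1)$, and choose $n\in\D$ with $n^5\leq\kappa<(2n)^5$. Let a bar denote the spatial average over the grid cube of side $n$ that contains the site. Put
\[
V=\xi\wedge n-\overline{\xi\wedge n},\qquad\omega=(\xi-n)_++(\bar\xi-\rho-\eps)_+.
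\]
Then $\xi\leq\rho+\eps+V+\omega$. By Cauchy--Schwarz, $\lambda_0(\kappa)-\rho-\eps$ is at most the mean of the upper growth rates for the potentials $2V$ and $2\omega$, with $u_0=\delta_0$.

On each cube $Q$, the field $V$ has mean zero and $|V|\leq n$. With norms in $l_2(Q)$, the Poincar\'e inequality gives
\[
\sum_QVf^2=\sum_QV(f-\bar f)(f+\bar f)\leq Cn^2\|\nabla f\|_2\,\|f\|_2.
\]
Summing over the cubes, we get $\kappa\Delta+2V(\cdot,t)\leq Cn^4/\kappa\leq C/n$ as operators on $l_2(\Z^d)$, for every $t$. By Gronwall's lemma, the growth rate for $2V$ is at most $C/n$.

For $\omega$, apply Proposition~\ref{P:path} with
\[
g(B,\Phi)=\int_0^t\one_B(\Phi(s),s)\,\omega(\Phi(s),s)\,ds,\qquad Y(B)=\frac1n\sum_{x\in Q}\int_I\omega(x,s)\,ds,
\]
where $B=Q\times I$. Under the laws in $\cM_n$, all moments of $\omega(x,s)$ are uniformly bounded. By Lemma~\ref{L:conc} and the exponential tails, $\omega(x,s)\neq0$ with probability at most $Ce^{-cn}+\exp\{-c\eps^2n^{d/3}\}$. So $[Y(B)]_n$ and $\bar\beta(n)$ both decay faster than any power of $n$. For large $n$ we obtain a.s.\ $\int_0^t\omega(\Phi(s),s)\,ds\leq n^{-6}(t+N(\Phi))$ for all large $t\in n\N$. The growth rate for $2\omega$ is then at most $2n^{-6}+2d\kappa(\exp\{2n^{-6}\}-1)\leq C/n$.

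Hence $\rho\leq\lambda_0(\kappa)\leq\rho+\eps+C/n$ for all large $\kappa$. Since $\eps$ was arbitrary, the proof is complete.\qed

\end{document}
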